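\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\la}{\lambda}
\newcommand{\varep}{\varepsilon}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\tr}{{\operatorname{tr}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Largest Degree of a Simple Group]
{The Largest Degree of a Simple Group:\\
A Short Proof of the Larsen--Malle--Tiep Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen, Malle and Tiep proved that the square of the largest character degree
of a finite non-abelian simple group is at most a constant times the sum of the
squares of the smaller degrees. We give a short proof. All groups of Lie type
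are treated at once, by reducing the degrees of Deligne--Lusztig characters
modulo the largest degree and applying Bessel's inequality. For alternating
groups we add one node to an extremal Young diagram.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$, put
$$b(G):=\max_{\chi\in\Irr(G)}\chi(1),\qquad
  \sigma(G):=\sum_{\substack{\chi\in\Irr(G)\\ \chi(1)<b(G)}}\chi(1)^2,\qquad
  \varep(G):=\frac{\sigma(G)}{b(G)^2}.$$
The last quantity comes from the problem of bounding $|G|$ in terms of the
integer $e=|G|/b(G)-b(G)$ when $e>1$. N.~Snyder \cite{Sn} found a factorial
bound, and I.~M.~Isaacs \cite{I} showed that a polynomial one follows if
$\varep(S)$ stays away from $0$ as $S$ runs over the non-abelian simple groups.
This was established by M.~Larsen, G.~Malle and P.~H.~Tiep:

\begin{thm}[{\cite[Theorem 1.1]{LMT}}]   \label{main1}
 For some absolute constant $\varep>0$, every finite non-abelian simple group
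 $S$ satisfies $\varep(S)\ge\varep$.
\end{thm}

Most of the proof in \cite{LMT} concerns groups of Lie type, which are taken
family by family. It uses tables of degrees for the exceptional groups, and
Seitz's upper bound \cite{S} for $b(S)$ with counts of regular semisimple
elements for most classical groups. Over the field of two elements it needs the
Jordan decomposition of characters, the structure of centralizers, and a
comparison of unipotent degrees. For alternating groups, Z.~Halasi,
C.~Hannusch and H.~N.~Nguyen \cite{HHN} later showed that $\varep(\AAA_n)>1$
for $n\ge5$ and that $\varep(\AAA_n)\to\infty$. They study a graph on
partitions, and distinguish cases according to the multiplicities of the
largest degrees and to whether $b(\AAA_n)=b(\SSS_n)$. The related inequality
$|S|>2b(S)^2$ was obtained in \cite{HLS} by extending the case analysis of
\cite{LMT}.

Our purpose is to prove Theorem~\ref{main1} with much less. We still use the
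classification of finite simple groups. For groups of Lie type, however, we
need no upper bound on $b(S)$ beyond $b(S)^2\le|S|$, no parametrization of
$\Irr(S)$, and no division into families. The main step is the following
statement, where $|S|_p$ is the $p$-part of $|S|$ and the Tits group is counted
as sporadic.

\begin{thm}   \label{main2}
 Let $S$ be a finite simple group of Lie type in characteristic $p$. If
 $b(S)\ge4|S|_p$, then $\sigma(S)\ge|S|/16$.
\end{thm}

The idea is that deleting the constituents of degree $b(S)$ from a virtual
character changes its degree by a multiple of $b(S)$. If that degree has
absolute value at most $b(S)/2$, the deletion cannot bring it closer to $0$.
Under the hypothesis of Theorem~\ref{main2} this applies to a large share of the
Deligne--Lusztig characters, irreducible or not. When $b(S)<4|S|_p$, the
Steinberg character does the work. Altogether we obtain $\varep(S)\ge1/16$ for
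all but finitely many $S$. We do not try to recover the sharper bound
$\varep(S)>1$, which \cite{LMT} and \cite{HHN} give for many groups.

Several ingredients are borrowed. Comparing $b(S)$ with the Steinberg degree,
and combining the branching rule with a count of removable nodes, are ideas
from \cite{LMT}. Moving a node to the first row, and applying the
Cauchy--Schwarz inequality to the neighbors of a diagram, both occur in
\cite{HHN}. Projection onto the span of the Deligne--Lusztig characters is a
standard tool \cite[Chapter 12]{DM}, used for instance in \cite{K} to estimate
character degrees from above. What seems to be new is the reduction of
Deligne--Lusztig degrees modulo $b(S)$, and the extremal choice of diagram in
Theorem~\ref{sym}.

\section{Symmetric and Alternating Groups}

We identify a partition $\la\vdash m$ with its Young diagram, and write $\la_1$
for the length of its first row and $f_\la$ for the degree of the corresponding
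character $\chi_\la\in\Irr(\SSS_m)$. We use three classical facts
\cite[Chapter 2]{JK}. First, $m!/f_\la$ is the product of the hook lengths of
$\la$. Second, restricting $\chi_\la$ to $\SSS_{m-1}$, or inducing it to
$\SSS_{m+1}$, gives the sum of the $\chi_\nu$ with $\nu$ obtained by removing,
respectively adding, one node. Third, for $m\ge2$ the restriction of $\chi_\la$
to $\AAA_m$ is irreducible unless $\la$ is self-conjugate, when it is a sum of
two distinct irreducible characters of equal degree; two such restrictions
share a constituent only if the partitions are equal or conjugate.

If $\la\vdash m$ has $t$ removable nodes, then it has $t+1$ addable ones. It
also has $t$ rows of different lengths, so $1+\cdots+t\le m$ and
$t\le\sqrt{2m}$.

The following estimate is of a well-known kind, cf.\ \cite{VK}.

\begin{lem}   \label{row}
 If $\la\vdash n\ge1$ and $f_\la\ge b(\SSS_n)/2$, then $\la_1<7\sqrt n$.
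\end{lem}

\begin{proof}
Write $b_m:=b(\SSS_m)$ and $k:=\la_1$. Inducing a character of degree $b_{m-1}$
to $\SSS_m$ shows that
$$m\,b_{m-1}\le(\sqrt{2m-2}+1)\,b_m\le2\sqrt n\,b_m\qquad(1\le m\le n).$$
The hook lengths in the first row of $\la$ have product at least $k!$, and the
others are the hook lengths of a partition of $n-k$. Using the above inequality
for $n-k<m\le n$, and then $k!\ge(k/3)^k$, we get
$$f_\la\le\binom nk b_{n-k}\le\frac{(2\sqrt n)^k}{k!}\,b_n
  \le\left(\frac{6\sqrt n}{k}\right)^{k}b_n.$$
For $k\ge7\sqrt n$ this would give $f_\la\le(6/7)^7b_n<b_n/2$.
\end{proof}

\begin{thm}   \label{sym}
 Let $n\ge196$ and $b(\SSS_n)/2\le d\le b(\SSS_n)$. Then
 $$\sum_{\nu\vdash n,\ f_\nu<d}f_\nu^2\ \ge\ \frac{\sqrt n}{400}\,d^2.$$
\end{thm}

\begin{proof}
Among the $\la\vdash n$ with $f_\la\ge d$, choose one for which $k:=\la_1$ is
largest. Let $\mu\vdash n+1$ be obtained by adding a node to its first row. The
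new node has hook length $1$, the hook lengths $h_1<\cdots<h_k$ in the first
row of $\la$ each grow by $1$, and no others change. As $h_j\ge j$,
$$\frac{f_\mu}{f_\la}=(n+1)\prod_{j=1}^k\frac{h_j}{h_j+1}
  \ge(n+1)\prod_{j=1}^k\frac{j}{j+1}=\frac{n+1}{k+1}.$$
The restriction of $\chi_\mu$ to $\SSS_n$ is $\chi_\la+\sum_{\nu\in N}\chi_\nu$,
where $N$ consists of the diagrams obtained from $\mu$ by removing a node
outside the first row. Such nodes are also removable from $\la$, so
$|N|\le\sqrt{2n}$. Every $\nu\in N$ has $\nu_1=k+1$, and therefore $f_\nu<d$ by
the choice of $\la$. Lemma~\ref{row} gives $k<7\sqrt n\le n/2$, whence
$$\sum_{\nu\in N}f_\nu=f_\mu-f_\la\ge\frac{n-k}{k+1}\,d
  \ge\frac{n/2}{8\sqrt n}\,d=\frac{\sqrt n}{16}\,d.$$
By the Cauchy--Schwarz inequality,
$\sum_{\nu\in N}f_\nu^2\ge nd^2/(256\sqrt{2n})\ge\sqrt n\,d^2/400$.
\end{proof}

\begin{cor}   \label{alt}
 If $n\ge196$, then $\varep(\AAA_n)\ge\sqrt n/800$.
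\end{cor}

\begin{proof}
Take $d:=b(\AAA_n)$. The rule for restriction to $\AAA_n$ shows both that $d$
lies in the range allowed in Theorem~\ref{sym} and that
$\sigma(\AAA_n)\ge\frac12\sum_{f_\nu<d}f_\nu^2$.
\end{proof}

\section{Deligne--Lusztig Degrees Modulo the Largest Degree}   \label{sec:DL}

A simple group of Lie type in characteristic $p$ means a group $S=G/Z$, where
$\cG$ is a simple, simply connected algebraic group in characteristic $p$,
$F$ is a Steinberg endomorphism of $\cG$, the group $G=\cG^F$ is perfect, and
$Z=Z(G)$; see \cite[Chapter 24]{MT}. The Suzuki and Ree groups are included.
Let $r$ be the rank of $\cG$, let $W$ be its Weyl group, and let $q$ be the
absolute value of the eigenvalues of $F$ on the character group of an
$F$-stable maximal torus. Then $q^2$ is an integer, and $q\ge2$ because $G$ is
perfect. The group $Z$ is a $p'$-group of order at most $r+1$ and lies in every
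maximal torus of $\cG$.

For each $w\in W$ fix an $F$-stable maximal torus $\cT_w$ of type $w$, and put
$$T_w:=\cT_w^F,\qquad D_w:=|G|_{p'}/|T_w|.$$
To an $F$-stable maximal torus $\cT$ and $\theta\in\Irr(\cT^F)$, Deligne and
Lusztig \cite{DL} attach a virtual character $R_{\cT,\theta}$ of $G$, which
depends only on the $G$-class of $(\cT,\theta)$. We abbreviate
$R_{\cT_w,\theta}$ to $R_{w,\theta}$, and set $W(\cT):=N_G(\cT)/\cT^F$. The
basic properties that we need are these.

\begin{enumerate}
 \item[(a)] An $F$-stable maximal torus $\cT$ is $G$-conjugate to $\cT_w$ for
  exactly $|W|/|W(\cT)|$ elements $w\in W$ \cite[\S3.3]{C}.
 \item[(b)] The $R_{\cT,\theta}$ attached to non-conjugate pairs are
  orthogonal, and $[R_{\cT,\theta},R_{\cT,\theta}]$ is the order of the
  stabilizer of $\theta$ in $W(\cT)$ \cite[Theorem 7.3.4]{C}.
 \item[(c)] $R_{w,\theta}(1)=\pm D_w$ \cite[Theorem 7.5.1]{C}.
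 \item[(d)] If $\theta$ is trivial on $Z$, then $R_{w,\theta}$ is constant on
  the cosets of $Z$, by the character formula \cite[Theorem 7.2.8]{C}. It is
  thus a virtual character of $S$.
\end{enumerate}

The next two lemmas are standard; we include their short derivations.

\begin{lem}   \label{bessel}
 Every class function $\varphi$ on $G$ satisfies
 $$[\varphi,\varphi]\ge\frac1{|W|}\sum_{w\in W}\ \sum_{\theta\in\Irr(T_w)}
   \bigl|[R_{w,\theta},\varphi]\bigr|^2.$$
\end{lem}

\begin{proof}
Fix a pair $(\cT,\theta)$ and let $R:=R_{\cT,\theta}$. By (a) and (b), the
number of indices $(w,\theta')$ such that $(\cT_w,\theta')$ is conjugate to
$(\cT,\theta)$ equals
$$\frac{|W|}{|W(\cT)|}\cdot\frac{|W(\cT)|}{[R,R]}=\frac{|W|}{[R,R]}.$$
So the right-hand side is $\sum_R|[R,\varphi]|^2/[R,R]$, with one $R$ for each
class of pairs. These $R$ are orthogonal, and Bessel's inequality applies.
\end{proof}

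\begin{lem}   \label{tori}
 With the above notation:
 \begin{enumerate}
  \item[\rm(i)] the average of $D_w$ over $W$ is $|G|_p$;
  \item[\rm(ii)] the average of $|T_w|$ over $W$ is $q^r$;
  \item[\rm(iii)] $|G|_{p'}\ge q^r|G|_p/4$.
 \end{enumerate}
\end{lem}

\begin{proof}
(i) By a theorem of Steinberg \cite[Theorem 3.4.1]{C}, $\cG$ has $|G|_p^2$
maximal tori that are $F$-stable. By (a), this number is also the average of
$|G|/|T_w|=|G|_pD_w$.

(ii) Let $V$ be the reflection representation of $W$. By \cite[\S3.3]{C}, there
is a linear map $\tau$ of $V$, independent of $w$, such that
$$|T_w|=\det(q-\tau w)=\sum_{i=0}^r(-1)^iq^{r-i}\,\tr(\tau w\mid\Lambda^iV).$$
For $i>0$ the $W$-module $\Lambda^iV$ has no nonzero invariants
\cite[Theorem 5.1.4]{GP}, so $\sum_w w$ annihilates it. Only the term $i=0$
survives averaging.

(iii) The order formula \cite[\S2.9]{C} reads $|G|_p=\prod_{i=1}^rq^{d_i-1}$
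and $|G|_{p'}=\prod_{i=1}^r(q^{d_i}-\zeta_i)$. Here the $\zeta_i$ are roots of
unity, and the $d_i\ge2$ are the degrees of $W$, no three of which are equal.
Hence
$$\frac{|G|_{p'}}{q^r|G|_p}\ge\prod_{d\ge2}(1-2^{-d})^2
  \ge\Bigl(1-\sum_{d\ge2}2^{-d}\Bigr)^2=\frac14.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $b:=b(S)\ge4|G|_p$, and set
$$X:=\{w\in W\mid D_w\le b/2\},\qquad
  \varphi:=\sum_{\chi\in\Irr(S),\ \chi(1)<b}\chi(1)\chi.$$
We regard $\varphi$ as a character of $G$; then $[\varphi,\varphi]=\sigma(S)$.
Outside $X$ we have $D_w>2|G|_p$, so $|X|\ge|W|/2$ by Lemma~\ref{tori}(i).

Let $w\in X$, and let $\theta$ be one of the $|T_w|/|Z|$ irreducible characters
of $T_w$ that are trivial on $Z$. By (d),
$R_{w,\theta}=\sum_{\chi\in\Irr(S)}m_\chi\chi$ with integers $m_\chi$. Therefore
$$[R_{w,\theta},\varphi]=\sum_{\chi(1)<b}m_\chi\,\chi(1)
  \equiv R_{w,\theta}(1)=\pm D_w\pmod b.$$
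Since $0<D_w\le b/2$, this forces $|[R_{w,\theta},\varphi]|\ge D_w$. Now
Lemma~\ref{bessel} yields
$$\sigma(S)\ge\frac1{|W|}\sum_{w\in X}\frac{|T_w|}{|Z|}\,D_w^2
  =\frac{|G|_{p'}^2}{|Z|\,|W|}\sum_{w\in X}\frac1{|T_w|}.$$
By the Cauchy--Schwarz inequality and Lemma~\ref{tori}(ii),
$$\sum_{w\in X}\frac1{|T_w|}\ge\frac{|X|^2}{\sum_{w\in X}|T_w|}
  \ge\frac{|W|}{4q^r}.$$
With Lemma~\ref{tori}(iii) we conclude that
$$\sigma(S)\ge\frac{|G|_{p'}^2}{4q^r|Z|}\ge\frac{|G|_{p'}|G|_p}{16|Z|}
  =\frac{|S|}{16}.$$
\end{proof}

\section{The Steinberg Character and Theorem \ref{main1}}

We keep the notation of \S\ref{sec:DL}. The Steinberg character $\St$ of $G$ is
irreducible, has degree $|G|_p$, and is trivial on $Z$ \cite[Chapter 6]{C}. In
particular $b(S)\ge|G|_p$. For the case of equality we need a classical fact,
cf.\ \cite{Hu}.

\begin{lem}   \label{unique}
 The only irreducible character of $G$ of degree $|G|_p$ is $\St$.
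\end{lem}

\begin{proof}
Alvis--Curtis duality \cite[\S8.2]{C} is an involutive isometry of the lattice
of virtual characters of $G$ which exchanges $1_G$ and $\St$. It sends a
character $\chi$ to
$$\chi^*=\sum_J(-1)^{|J|}\,\Ind_{P_J}^G(\chi^{U_J}),$$
where $P_J$ runs over the standard parabolic subgroups of $G$, and $\chi^{U_J}$
is the character of $P_J$ on the vectors fixed by $U_J=O_p(P_J)$. Thus
$\chi^*(1)$ depends only on the values of $\chi$ on $p$-elements.

An irreducible $\chi$ of degree $|G|_p$ has $p$-defect zero, so it vanishes on
the nontrivial $p$-elements, as does $\St$. Hence $\chi^*(1)=\St^*(1)=1$. Since
$\chi^*$ has norm $1$, it is a linear character. As $G$ is perfect,
$\chi^*=1_G$, that is, $\chi=\St$.
\end{proof}

\begin{thm}   \label{lie}
 If $q^r\ge5(r+1)$, then $\varep(S)\ge1/16$.
\end{thm}

\begin{proof}
Write $b:=b(S)$.

1) If $b\ge4|G|_p$, then $\sigma(S)\ge|S|/16\ge b^2/16$ by
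Theorem~\ref{main2}.

2) If $|G|_p<b<4|G|_p$, then $\sigma(S)\ge\St(1)^2>b^2/16$.

3) If $b=|G|_p$, then $\sigma(S)=|S|-b^2$ by Lemma~\ref{unique}. So
Lemma~\ref{tori}(iii) gives
$$\varep(S)=\frac{|G|_{p'}}{|Z|\,|G|_p}-1\ge\frac{q^r}{4(r+1)}-1\ge\frac14.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Only finitely many simple groups of Lie type have $q^r<5(r+1)$. By
Theorem~\ref{lie}, Corollary~\ref{alt} and the classification, all but finitely
many finite non-abelian simple groups therefore satisfy $\varep(S)\ge1/16$. For
each of the remaining ones, the trivial character shows that
$\varep(S)\ge b(S)^{-2}>0$.
\end{proof}

\begin{thebibliography}{HHN}

\bibitem[C]{C}
R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex
Characters}, Wiley, 1985.

\bibitem[DL]{DL}
P. Deligne and G. Lusztig, Representations of reductive groups over finite
fields, \emph{Ann. of Math.} \textbf{103} (1976), 103--161.

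\bibitem[DM]{DM}
F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type},
Cambridge University Press, 1991.

\bibitem[GP]{GP}
M. Geck and G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and
Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem[HHN]{HHN}
Z. Halasi, C. Hannusch and H. N. Nguyen, The largest character degrees of the
symmetric and alternating groups, \emph{Proc. Amer. Math. Soc.} \textbf{144}
(2016), 1947--1960; arXiv:1410.3055.

\bibitem[Hu]{Hu}
J. E. Humphreys, Defect groups for finite groups of Lie type, \emph{Math. Z.}
\textbf{119} (1971), 149--152.

\bibitem[HLS]{HLS}
N. N. Hung, M. L. Lewis and A. A. Schaeffer Fry, Finite groups with an
irreducible character of large degree, \emph{Manuscripta Math.} \textbf{149}
(2016), 523--546; arXiv:1505.05138.

\bibitem[I]{I}
I. M. Isaacs, Bounding the order of a group with a large character degree,
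\emph{J. Algebra} \textbf{348} (2011), 264--275.

\bibitem[JK]{JK}
G. James and A. Kerber, \emph{The Representation Theory of the Symmetric
Group}, Addison-Wesley, 1981.

\bibitem[K]{K}
E. Kowalski, The principle of the large sieve, arXiv:math/0610021.

\bibitem[LMT]{LMT}
M. Larsen, G. Malle and P. H. Tiep, The largest irreducible representations of
simple groups, \emph{Proc. London Math. Soc.} \textbf{106} (2013), 65--96;
arXiv:1010.5628.

\bibitem[MT]{MT}
G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of
Lie Type}, Cambridge University Press, 2011.

\bibitem[S]{S}
G. M. Seitz, Cross-characteristic embeddings of finite groups of Lie type,
\emph{Proc. London Math. Soc.} \textbf{60} (1990), 166--200.

\bibitem[Sn]{Sn}
N. Snyder, Groups with a character of large degree, \emph{Proc. Amer. Math.
Soc.} \textbf{136} (2008), 1893--1903.

\bibitem[VK]{VK}
A. M. Vershik and S. V. Kerov, Asymptotic of the largest and the typical
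dimensions of irreducible representations of a symmetric group, \emph{Funct.
Anal. Appl.} \textbf{19} (1985), 21--31.

\end{thebibliography}

\end{document}
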